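\documentclass[11pt,a4paper]{amsart}

\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{fact}[theorem]{Fact}

\theoremstyle{remark}
\newtheorem*{remark}{Remark}

\newcommand{\CA}{\mathcal A}
\newcommand{\CC}{\mathcal C}
\newcommand{\CS}{\mathcal S}
\newcommand{\eps}{\varepsilon}
\newcommand{\bu}{$\bullet$}

\begin{document}

\title{The hyperbolicity constant of arc graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
We estimate the hyperbolicity constant of the arc graph of a surface, of finite or infinite type, relative to a finite set of isolated punctures. We first show that this graph is $5$-hyperbolic. This lowers the constant $7$, due to Hensel--Przytycki--Webb in finite type and to Aramayona--Fossas--Parlier in infinite type.

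We then show that the graph is not $2$-hyperbolic when the genus is large or infinite. Hence the best uniform integer constant is $3$, $4$ or $5$.
\end{abstract}

\maketitle

\section{Introduction}

The curve graph and the arc graph of a surface of finite type are Gromov hyperbolic, by work of Masur--Minsky \cite{MM1} and Masur--Schleimer \cite{MS}. In fact the constant can be taken to be small and independent of the surface: Hensel--Przytycki--Webb \cite{HPW} proved that arc graphs are $7$-hyperbolic, in the sense that every geodesic triangle has a point within distance $7$ of all three sides.

In infinite type, hyperbolicity was first established by Bavard \cite{Bavard}, for a graph of arcs on the plane minus a Cantor set. Aramayona--Fossas--Parlier \cite{AFP} then treated every surface with an isolated puncture, and showed that the constant $7$ persists. Many related graphs have since been shown to be hyperbolic, see for instance \cite{BNV,FGM,Kopreski}. Kuno \cite{Kuno} extended the results of \cite{HPW} to non-orientable surfaces, and Katayama--Kuno \cite{KK} lowered the constant for curve graphs of closed surfaces from $17$ to $15$. For arc graphs, to our knowledge, $7$ has remained the best available constant in both finite and infinite type. Our aim is to lower it, and to show that it cannot be lowered much further.

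\subsection{An upper bound}
Let $\Sigma$ be a connected orientable surface without boundary, and let $P$ be a non-empty finite set of isolated punctures of $\Sigma$. Following \cite{AFP}, we write $\CA(\Sigma,P)$ for the graph with one vertex for each nontrivial isotopy class of simple arcs with both endpoints in $P$, and an edge of length $1$ for each pair of classes with disjoint representatives. This graph is connected, and it has infinite diameter if $\Sigma$ is of infinite type \cite{AFP,HPW}. When $\Sigma$ is of finite type and $P$ contains all its punctures, it is the usual arc graph. Our first result is:

\begin{theorem}\label{thm:upper}
Let $\Sigma$ be a connected orientable surface, of finite or infinite type, and let $P$ be a non-empty finite set of isolated punctures. Then $\CA(\Sigma,P)$ is $5$-hyperbolic. More precisely, for every geodesic triangle there is a vertex within distance $5$ of each of its sides.
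\end{theorem}

Like \cite{HPW}, we work with \emph{unicorn arcs}, which are obtained by joining an initial segment of an arc $a$ to an initial segment of an arc $b$. In \cite[Proposition 4.2]{HPW} a logarithmic estimate shows that such an arc lies within distance $6$ of any geodesic from $a$ to $b$. We instead apply surgery to the geodesic itself. Surgery does not increase lengths, so this produces a path from $a$ to $b$ that passes next to the unicorn arc and is at most $2$ longer than the geodesic. If the unicorn arc were at distance more than $4$ from the geodesic, this path could be shortened by $3$.

\begin{remark}
Orientability plays no role in the proof of Theorem \ref{thm:upper}, so the constant $5$ is also valid for the arc graphs considered in \cite{Kuno}.
\end{remark}

\subsection{A lower bound}
Triangles made of unicorn paths have $1$-centers \cite{HPW}, and one might hope that geodesic triangles are almost as thin. Our second result rules out the constants $1$ and $2$.

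\begin{theorem}\label{thm:lower}
Let $\Sigma$ and $P$ be as in Theorem \ref{thm:upper}. Suppose that the genus of $\Sigma$ is infinite, or is finite and sufficiently large in terms of $|P|$. Then $\CA(\Sigma,P)$ contains a geodesic triangle, whose sides are edge paths of length $7$, such that no vertex is within distance $2$ of all three sides. In particular, $\CA(\Sigma,P)$ is not $\delta$-hyperbolic for any $\delta<5/2$.
\end{theorem}

The triangle is built from high powers of Dehn twists. We control these by the ping-pong technique used for right-angled Artin subgroups of mapping class groups by Koberda \cite{Koberda} and Clay--Leininger--Mangahas \cite{CLM}. The idea of bounding distances from below by constraining how an arc leaves a puncture already appears in \cite{Bavard}.

Together, the two theorems give:

\begin{corollary}
The least integer $\delta$ such that all the graphs $\CA(\Sigma,P)$ are $\delta$-hyperbolic is $3$, $4$ or $5$. The same holds for each individual graph $\CA(\Sigma,P)$ with $\Sigma$ of infinite genus.
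\end{corollary}

We have not been able to decide between these three values. We also do not know whether Theorem \ref{thm:lower} holds for surfaces of small genus with infinitely many punctures, such as the one studied in \cite{Bavard}.

\medskip

Section \ref{sec:metric} fixes our conventions on hyperbolicity, and Section \ref{sec:arcs} collects background on arcs and curves. Theorem \ref{thm:upper} is proved in Section \ref{sec:upper} and Theorem \ref{thm:lower} in Section \ref{sec:lower}; these two sections are independent.

\section{Preliminaries on hyperbolicity}\label{sec:metric}

We use the same notion of hyperbolicity as \cite{AFP}. A \emph{$\delta$-center} of a geodesic triangle is a point within distance $\delta$ of each side, and a geodesic metric space is \emph{$\delta$-hyperbolic} if all its geodesic triangles have $\delta$-centers.

In a graph, this definition allows corners and centers to lie in the interior of edges, whereas \cite{HPW} requires them to be vertices. Our theorems are stated so as to apply under either convention. The last assertion of Theorem \ref{thm:lower} follows from the first by the next observation.

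\begin{lemma}\label{lem:vertex}
In a graph with edges of length $1$, consider a triangle whose sides are edge paths. If it has a $\delta$-center with $\delta<5/2$, then it has a $2$-center which is a vertex.
\end{lemma}

\begin{proof}
Take a vertex nearest to the $\delta$-center. Its distance to each side is an integer smaller than $3$.
\end{proof}

\section{Arcs and curves}\label{sec:arcs}

From now on $\Sigma$ and $P$ are as in Theorem \ref{thm:upper}, and $d$ denotes the distance in $\CA(\Sigma,P)$. We discard the spheres with at most two punctures, for which the graph has at most one vertex, and fix a complete hyperbolic metric on $\Sigma$ with a cusp at each point of $P$. All arcs have their endpoints in $P$, and common endpoints in $P$ never count as intersections.

\subsection{Unicorn arcs}
A finite family of oriented nontrivial simple arcs is \emph{taut} if its members are pairwise transverse and in minimal position, and no three of them have a point in common. Any finite list of vertices of $\CA(\Sigma,P)$, with repetitions allowed, is represented by a taut family: take geodesic representatives, use disjoint parallel copies for repeated vertices, and perturb slightly to remove triple points. Two members of a taut family are disjoint exactly when the corresponding vertices are at distance at most $1$.

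An \emph{initial segment} of an oriented arc is a closed subarc going from its initial point to an interior point. Let $a$ and $b$ be distinct members of a taut family, and let $\alpha\subset a$ and $\beta\subset b$ be initial segments that have the same terminal point and are otherwise disjoint. Then $\alpha\cup\beta$ is called a \emph{unicorn arc} of $a$ and $b$. It is simple, and it is nontrivial because $a$ and $b$ are in minimal position; see \cite[Section 3]{HPW}. We write $U(a,b)$ for the set consisting of $a$, $b$ and all their unicorn arcs.

\subsection{Annular distances}
By a \emph{curve} we mean an essential simple closed curve, up to isotopy. Two arcs or curves \emph{cross} if they cannot be realized disjointly. Let $\gamma$ be a curve, and let $x$ and $y$ be arcs or curves that cross $\gamma$. Realize them as geodesics, and consider those lifts of $x$ and $y$ to the annular cover of $\gamma$ that cross the core. The distance between two distinct such lifts is one plus the number of their intersection points, and $d_\gamma(x,y)$ denotes the diameter of the set of all of them. The following properties can be found in \cite[Section 2.4]{MM2}. Each involves only a finite-type subsurface, so they hold in infinite type as well.

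\begin{fact}\label{fact:annular}
The function $d_\gamma$ satisfies the triangle inequality, and $d_\gamma(x,y)\le 1$ if $x$ and $y$ do not cross. It is invariant under any Dehn twist that fixes $\gamma$. If $T_\gamma$ is the Dehn twist about $\gamma$ and $x$ is a curve crossing $\gamma$, then $d_\gamma(x,T_\gamma^{t}x)\to\infty$ as $|t|\to\infty$.
\end{fact}

We also need Behrstock's inequality \cite{Behrstock}. A version for curves with universal constants is due to Leininger, see \cite{Mangahas}. We give a proof, since we will apply it to arcs.

\begin{lemma}\label{lem:behrstock}
Let $\gamma$ and $\gamma'$ be crossing curves, and let $x$ be an arc that crosses $\gamma$. If $d_\gamma(x,\gamma')\ge 4$, then $x$ crosses $\gamma'$ and $d_{\gamma'}(x,\gamma)\le 4$.
\end{lemma}

\begin{proof}
Let $\tilde\gamma\subset\mathbb H^2$ be a lift of $\gamma$, and let $g$ generate its stabilizer. By hypothesis, some lift $\tilde x$ crosses three $\langle g\rangle$-translates of a lift of $\gamma'$ that crosses $\tilde\gamma$. These translates are disjoint and linearly ordered along $\tilde\gamma$, so $\tilde x$ crosses three consecutive ones, say $g^{-1}\tilde\gamma'$, $\tilde\gamma'$ and $g\tilde\gamma'$. Let $I^{\pm}$ be the interval at infinity cut off by $g^{\pm1}\tilde\gamma'$ on the side away from $\tilde\gamma'$. Both $\tilde x$ and $\tilde\gamma$ join $I^-$ to $I^+$.

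Let $h$ generate the stabilizer of $\tilde\gamma'$. The geodesics $h^jg\tilde\gamma'$ are pairwise disjoint and lie at the same distance from $\tilde\gamma'$, so the intervals $h^jI^+$ are pairwise disjoint. The same holds for the intervals $h^jI^-$. Hence $h^j\tilde\gamma$ is disjoint from $\tilde x$ for $j\ne0$, and the images of $\tilde x$ and $\tilde\gamma$ in the annular cover of $\gamma'$ are at distance at most $2$. Any other lift of $x$ or $\gamma$ that crosses the core is at distance $1$ from one of these two.
\end{proof}

\section{Proof of Theorem \ref{thm:upper}}\label{sec:upper}

In this section $a,b,c,x,y,x_0,x_1,\dots$ denote distinct members of a taut family, which may nevertheless represent equal vertices. Our main tool is a form of Hatcher's surgery \cite{Hatcher}.

\medskip

\noindent\emph{Surgery along an initial segment.}
Let $\alpha$ be an initial segment of $a$. If $x$ is disjoint from $\alpha$, we set $x|_\alpha=\pi_\alpha(x)=x$. Otherwise, $x|_\alpha$ is the initial segment of $x$ that ends at the first point of $x$ on $\alpha$, and $\pi_\alpha(x)$ is the unicorn arc that follows $x|_\alpha$ and then returns along $\alpha$ to $P$.

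\begin{lemma}\label{lem:surgery}
If $x|_\alpha$ and $y|_\alpha$ are disjoint, then $d(\pi_\alpha(x),\pi_\alpha(y))\le 1$.
\end{lemma}

\begin{proof}
If one of $x,y$ misses $\alpha$, the two arcs are already disjoint. Otherwise, assume that $x|_\alpha$ ends nearer to the initial point of $\alpha$ than $y|_\alpha$ does. Push the part of $\pi_\alpha(x)$ contained in $\alpha$ slightly off $\alpha$, to the side from which $x|_\alpha$ arrives. Since $x|_\alpha$ and $y|_\alpha$ meet $\alpha$ only at their terminal points, the resulting arc is simple and disjoint from $\pi_\alpha(y)$.
\end{proof}

In particular $\pi_\alpha$ sends paths to paths. This gives the following statement; compare the monotonicity of surgery sequences in \cite[Section 2]{CRS}.

\begin{corollary}\label{cor:lipschitz}
Let $x_0,\dots,x_k$ be a path in $\CA(\Sigma,P)$, with $x_0$ disjoint from $\alpha$. Then $d(x_0,\pi_\alpha(x_k))\le k$.
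\end{corollary}

Let $u=\alpha\cup\beta$ be a unicorn arc of $a$ and $b$, and suppose that $x$ meets $u$. Since there are no triple points, the first point of $x$ on $u$ belongs to exactly one of $\alpha$ and $\beta$. We say that $x$ \emph{lands} on that segment.

\begin{lemma}\label{lem:land}
Let $u=\alpha\cup\beta$ be a unicorn arc, and suppose that $x$ lands on $\alpha$. Then:
\begin{enumerate}
\item $d(u,\pi_\alpha(x))\le1$.
\item If $y$ is disjoint from $x$ and lands on $\beta$, then $d(\pi_\alpha(x),\pi_\beta(y))\le1$.
\end{enumerate}
\end{lemma}

\begin{proof}
We have $u=\pi_\alpha(b)$, and $b|_\alpha=\beta$ is disjoint from $x|_\alpha$. So (1) follows from Lemma \ref{lem:surgery}. In (2), the two arcs are already disjoint.
\end{proof}

The next two lemmas are due to Hensel--Przytycki--Webb, see \cite[Lemmas 3.4 and 4.3]{HPW}. We include short proofs in the present notation.

\begin{lemma}[\cite{HPW}]\label{lem:tripod}
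There are $u_{ab}\in U(a,b)$, $u_{bc}\in U(b,c)$ and $u_{ca}\in U(c,a)$ at pairwise distance at most $1$.
\end{lemma}

\begin{proof}
If $c$ is disjoint from some $u\in U(a,b)$, we take $u$, $c$ and $c$. So assume that this does not happen, for any permutation of $a,b,c$. Let $\sigma$ be an initial segment of $c$. If $\sigma$ is very short, then $a|_\sigma=a$ meets $b|_\sigma=b$. If $\sigma$ contains $c\cap(a\cup b)$, then $a|_\sigma$ and $b|_\sigma$ are disjoint, since otherwise their union would contain a unicorn arc disjoint from $c$.

Take the shortest $\sigma$ for which $a|_\sigma$ and $b|_\sigma$ are disjoint. Both $a$ and $b$ meet $\sigma$, by our assumption. By minimality, the terminal point $q$ of $\sigma$ is the terminal point of one of $a|_\sigma$ and $b|_\sigma$, say of $a|_\sigma$. Moreover, after passing $q$, the arc $a$ meets $\beta=b|_\sigma$ before it meets $\sigma$ again. Put $\alpha=a|_\beta$ and
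\[
u_{ab}=\pi_\beta(a),\qquad u_{bc}=\pi_\sigma(b),\qquad u_{ca}=\pi_\sigma(a)=\pi_\alpha(c).
\]
Lemma \ref{lem:surgery} gives $d(u_{bc},u_{ca})\le1$. The arc $a$ lands on the segment $\beta$ of $u_{bc}$, and $c$ lands on the segment $\alpha$ of $u_{ab}$, so Lemma \ref{lem:land}(1) gives the other two inequalities.
\end{proof}

\begin{lemma}[\cite{HPW}]\label{lem:short}
Let $x_0,\dots,x_k$ be a path with $k\le4$. Then every unicorn arc $u$ of $x_0$ and $x_k$ is within distance $2$ of a vertex of the path.
\end{lemma}

\begin{proof}
Since $x_0$ meets $x_k$, we have $k\ge2$. If $k=2$, then $u$ is disjoint from $x_1$. Suppose that $k\ge3$. We may assume that $x_2$ meets $u$. By Lemma \ref{lem:land}(1), $u$ is within distance $1$ of a unicorn arc of $x_0$ and $x_2$, or of one of $x_2$ and $x_k$. In the first case this arc is disjoint from $x_1$. In the second case $k=4$, and it is disjoint from $x_3$.
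\end{proof}

We come to the main estimate.

\begin{proposition}\label{prop:four}
Let $u=\alpha\cup\beta$ be a unicorn arc, and let $x_0,\dots,x_n$ be a geodesic in $\CA(\Sigma,P)$ such that $x_0$ is disjoint from $\alpha$ and $x_n$ is disjoint from $\beta$. Then $d(u,x_j)\le4$ for some $j$.
\end{proposition}

\begin{proof}
We may assume that every $x_j$ meets $u$. Then $x_0$ lands on $\beta$ and $x_n$ lands on $\alpha$, so there is an index $i$ such that $x_i$ lands on $\beta$ and $x_{i+1}$ lands on $\alpha$. Set
\[
v=\pi_\alpha(x_{i+1}),\qquad w=\pi_\beta(x_i).
\]
By Lemma \ref{lem:land}, the vertices $u,v,w$ are at pairwise distance at most $1$. Corollary \ref{cor:lipschitz}, applied to $\beta$ and the path $x_n,\dots,x_i$, gives $d(w,x_n)\le n-i$. As $d(x_0,x_n)=n$, it follows that
\begin{equation}\label{eq:far}
d(x_0,v)\ge i-1.
\end{equation}

Write $v=\alpha'\cup\xi$, where $\alpha'\subset\alpha$ and $\xi=x_{i+1}|_\alpha$, and let $k=\max\{0,i-3\}$. If $x_k$ is disjoint from $v$, then $d(u,x_k)\le2$. Otherwise $x_k$ lands on one of the two segments of $v$.

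Suppose that it lands on $\alpha'$. Since $x_0$ is disjoint from $\alpha$, we have $k\neq0$ and so $k=i-3$. Corollary \ref{cor:lipschitz} and Lemma \ref{lem:land}(1) now give
\[
d(x_0,v)\le d(x_0,\pi_{\alpha'}(x_k))+d(\pi_{\alpha'}(x_k),v)\le k+1=i-2,
\]
which contradicts \eqref{eq:far}.

Therefore $x_k$ lands on $\xi$. Then $\pi_\xi(x_k)$ is a unicorn arc of $x_k$ and $x_{i+1}$, within distance $1$ of $v$ and hence within distance $2$ of $u$. Since $i+1-k\le4$, Lemma \ref{lem:short} shows that it is also within distance $2$ of some $x_j$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:upper}]
Consider a geodesic triangle with corners $A,B,C$. Let $a=A$ if $A$ is a vertex, and otherwise let $a$ be an endpoint of the edge containing $A$. Define $b$ and $c$ in the same way. Represent $a$, $b$, $c$ and the vertices of the three sides by a taut family, and let $u_{ab},u_{bc},u_{ca}$ be given by Lemma \ref{lem:tripod}.

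We claim that $u_{ab}$ is within distance $4$ of the side $[A,B]$. This is clear if $u_{ab}$ is $a$ or $b$. Otherwise $a$ meets $b$, so $d(a,b)\ge2$ and the side contains at least one vertex. Its vertices form a geodesic $x_0,\dots,x_n$ with $d(a,x_0)\le1$ and $d(b,x_n)\le1$. Thus $x_0$ is disjoint from $a$ and $x_n$ is disjoint from $b$, and the claim follows from Proposition \ref{prop:four}.

Likewise, $u_{bc}$ and $u_{ca}$ are within distance $4$ of the other two sides. Hence $u_{ab}$ is a $5$-center.
\end{proof}

\section{Proof of Theorem \ref{thm:lower}}\label{sec:lower}

We will first construct a system of curves for which we control which subsets can be avoided by an arc. The vertices of the triangle will then be images of arcs under products of high powers of twists about these curves.

\subsection{Systems of curves}
Let $\Gamma$ be a finite simplicial graph with vertex set $\CC\sqcup\CS$, in which any two elements of $\CS$ are adjacent. A \emph{gate sequence} for $\Gamma$ is a finite, cyclically ordered sequence of subsets $X_i\subset\CC$, called \emph{gates}, with the following properties.
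\begin{enumerate}
\item[(G1)] Every element of $\CC$ belongs to a gate. For every $s\in\CS$, some gate contains all the neighbors of $s$ in $\CC$.
\item[(G2)] Let $\gamma,\gamma'\in\CC$ be adjacent. Going in either direction from a gate that contains $\gamma$ but not $\gamma'$ to a gate that contains $\gamma'$ but not $\gamma$, one passes a gate that contains both.
\end{enumerate}

\begin{lemma}\label{lem:realize}
Fix $\Gamma$, a gate sequence, and $|P|$. If the genus of $\Sigma$ is infinite or sufficiently large, then the elements of $\CC$ can be realized as curves, and those of $\CS$ as vertices of $\CA(\Sigma,P)$, so that:
\begin{enumerate}
\item Two distinct vertices of $\Gamma$ cross if and only if they are not adjacent.
\item For each $\gamma\in\CC$ there is a curve $\gamma^\dagger$ that crosses $\gamma$ and no other element of $\CC$.
\item For each vertex $w$ of $\CA(\Sigma,P)$, the set of elements of $\CC$ that do not cross $w$ is contained in a gate.
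\end{enumerate}
\end{lemma}

\begin{proof}
Let $D$ be a round disk with a marked point at its center. Choose one point $q_i\in\partial D$ for each gate $X_i$, respecting the cyclic order. For each $\gamma\in\CC$ and each component $I$ of $\partial D\smallsetminus\{q_i:\gamma\in X_i\}$, we draw a \emph{chord} labeled $\gamma$. It consists of two radial segments and a circular arc, and it cuts off from the center an open interval, its \emph{shadow}, obtained by shortening $I$ slightly at both ends. We draw the chords in order of non-decreasing length of $I$; later chords are shortened less and run closer to the center.

Two chords are then disjoint whenever their intervals $I$ are nested or disjoint. By (G1) and (G2), this applies to any two chords with adjacent labels. In the universal cover of the punctured disk, two lifted chords meet exactly once if their shadows overlap without being nested. The radius ending at $q_i$ misses all chords with labels in $X_i$. So, by (G1), we can also draw two radii labeled $s$ for each $s\in\CS$, all distinct, that miss the chords labeled by neighbors of $s$.

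Take a copy $D_p$ of $D$ with its chords for each $p\in P$, keeping the radii in only one copy. For each pair of non-adjacent vertices of $\Gamma$, and for each pair of labels $(\gamma,\gamma^\dagger)$, take a further disk with two crossing diameters that carry these labels. Now attach bands to the disks, orientably and with one strand in each band, so that the pieces carrying any given label join up into one simple closed curve, or into one simple arc if the label lies in $\CS$. Call the resulting compact surface $Y$. If the genus of $\Sigma$ is large enough, we can embed $Y$ in $\Sigma\cup P$ so that the marked points go to $P$ and the complement is connected and has positive genus. Then $Y\smallsetminus P$ is $\pi_1$-injective in $\Sigma$.

Each component of the preimage of $Y\smallsetminus P$ in $\mathbb H^2$ consists of lifted disks and bands arranged in the pattern of a tree, and each lift of one of our curves or arcs follows a path without backtracking in this tree. In particular the arcs are nontrivial. The curves are non-separating, as $\gamma$ meets $\gamma^\dagger$ exactly once. A lift of a curve shares no band with a lift carrying a different label. So two such lifts have no common endpoint at infinity, and they meet in at most one lifted disk. If they meet exactly once there, their endpoints are linked and the corresponding geodesics cross. This proves (1) and (2).

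For (3), let $X\subset\CC$ be contained in no gate, and let $p\in P$. Each $q_i$ lies in the shadow of a chord with label in $X$, and this shadow reaches almost to $q_{i-1}$ and $q_{i+1}$. Thus such shadows cover $\partial D_p$. Choose a minimal subcover. In the upper half-plane, with $\infty$ a lift of $p$, the chosen chords lift to a periodic bi-infinite sequence in which consecutive chords have different labels and meet exactly once. By the previous paragraph, the corresponding geodesic lifts of curves of $X$ form a sequence of semicircles, invariant under a translation, in which consecutive semicircles cross. Every vertical line crosses one of them. Therefore every arc with an endpoint at $p$ crosses an element of $X$.
\end{proof}

We apply the lemma to the following graph, where $(a,b,c)$ runs over the six orderings of $\{1,2,3\}$. One should think of $a$ as a corner of a triangle, and of $ab$ as the half of the side from $a$ to $b$ that is next to $a$. Let
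\[
\CC=\{f_{ab},\,h_{ab},\,l_{ab},\,m_{ab},\,k_a,\,n_a\},\qquad \CS=\{r_{ab},\,s_{ab}\},
\]
so that $|\CC|=30$ and $|\CS|=12$. Besides the edges between elements of $\CS$, the edges of $\Gamma$ join:
\begin{itemize}
\item each of $f_{ab},h_{ab},l_{ab}$ to each of $f_{ac},h_{ac},f_{ba}$;
\item $m_{ab}$ to $h_{ab},l_{ab},m_{ba}$;
\item $l_{ab}$ to $k_a$;
\item $r_{ab}$ to $f_{ac},h_{ac},k_a,f_{ba},m_{ab}$;
\item $s_{ab}$ to $h_{ab},l_{ab},m_{ba},n_a$.
\end{itemize}

\begin{lemma}\label{lem:gates}
The graph $\Gamma$ has a gate sequence in which no gate contains any of the sets
\begin{gather*}
\{m_{ab},f_{ab},f_{ba}\},\quad \{l_{ab},f_{ab}\},\quad \{k_a,h_{ab},h_{ac}\},\quad \{n_a,k_a\},\\
\{h_{ab},h_{ba}\},\quad \{h_{ab},f_{bc}\},\quad \{h_{ab},f_{cb}\},
\end{gather*}
and no gate meets all three of $\{f_{12},f_{21}\}$, $\{f_{23},f_{32}\}$ and $\{f_{31},f_{13}\}$.
\end{lemma}

\begin{proof}
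For each of the three \emph{cyclic} orderings $(a,b,c)=(1,2,3)$, $(2,3,1)$, $(3,1,2)$, consider the ten subsets of $\CC$ given by the columns of this table.
\begin{center}
\begin{tabular}{l|cccccccccc}
 & 1 & 2 & 3 & 4 & 5 & 6 & 7 & 8 & 9 & 10\\ \hline
$f_{ab}$        &     &     & \bu & \bu & \bu & \bu & \bu &     &     &     \\
$f_{ac}$        & \bu & \bu & \bu &     &     &     & \bu & \bu & \bu & \bu \\
$f_{ba}$        &     & \bu & \bu & \bu & \bu & \bu & \bu & \bu & \bu & \bu \\
$f_{ca}$        & \bu & \bu & \bu & \bu & \bu & \bu & \bu & \bu & \bu & \bu \\
$f_{cb}$        & \bu &     &     &     &     &     &     &     &     &     \\ \hline
$h_{ab}$        &     & \bu & \bu & \bu & \bu & \bu & \bu & \bu &     & \bu \\
$h_{ac}$        &     &     &     & \bu &     & \bu & \bu & \bu & \bu & \bu \\
$l_{ab}$        &     &     &     &     &     &     &     &     & \bu & \bu \\
$l_{ac}$        &     &     &     & \bu & \bu &     &     &     &     &     \\ \hline
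$m_{ab},m_{ba}$ &     & \bu &     &     &     &     &     & \bu & \bu & \bu \\
$m_{ac},m_{ca}$ &     &     &     & \bu & \bu & \bu &     &     &     &     \\
$k_a$           &     &     &     &     & \bu &     &     &     & \bu &     \\
$n_a$           &     &     &     & \bu &     &     &     &     &     & \bu
\end{tabular}
\end{center}
Let \emph{block $a$} be the sequence of columns $1,2,\dots,9,10,9,\dots,2,1$. Our gate sequence is the concatenation of the three blocks. The restrictions in the statement can be read off the table. So can (G1): the neighbors of $s_{ac},r_{ac},r_{ab},s_{ab}$ in $\CC$ lie in columns $4,5,9,10$ respectively.

It remains to check (G2). For all six orderings, a gate containing $l_{ab}$ also contains $f_{ac},h_{ac},f_{ba},m_{ab}$, a gate containing $h_{ab}$ also contains $f_{ba}$, and a gate containing $m_{ab}$ also contains $m_{ba}$. So (G2) is vacuous for the corresponding edges. The remaining edges are listed below, with $(a,b,c)$ cyclic. For each of them we read columns $1$ to $10$ of each block. We write \texttt{x} if only the first element is present, \texttt{y} if only the second is, and \texttt{*} if both are; we skip the other columns and merge repeated letters.
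\begin{center}
\begin{tabular}{l|lll}
 & block $a$ & block $b$ & block $c$\\ \hline
$f_{ab},\ f_{ac}$ & \texttt{y*x*y}  & \texttt{*x}  & \texttt{y}\\
$f_{ab},\ f_{ba}$ & \texttt{y*y}    & \texttt{*x*} & \texttt{y}\\
$h_{ab},\ f_{ac}$ & \texttt{y*x*y*} & \texttt{y}   & \texttt{y}\\
$h_{ac},\ f_{ab}$ & \texttt{y*y*x}  & \texttt{y}   & \\
$h_{ac},\ h_{ab}$ & \texttt{y*y*x*} &              & \\
$h_{ab},\ m_{ab}$ & \texttt{*x*y*}  & \texttt{y}   & \\
$h_{ac},\ m_{ac}$ & \texttt{*y*x}   &              & \texttt{y}\\
$l_{ab},\ k_a$    & \texttt{y*x}    &              & \\
$k_a,\ l_{ac}$    & \texttt{y*x}    &              &
\end{tabular}
\end{center}
In every word, each \texttt{x} is preceded by a \texttt{*} and is separated from each \texttt{y} by a \texttt{*}. Since the blocks are palindromes, (G2) follows.
\end{proof}

For the rest of the section we fix a realization of $\Gamma$ on $\Sigma$, given by Lemmas \ref{lem:realize} and \ref{lem:gates}.

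\subsection{Signs}
To avoid keeping track of constants, we let the power $t$ of the twists tend to infinity along a fixed non-principal ultrafilter on $\mathbb N$. Thus an \emph{arc} will now be a sequence $w=(w_t)$ of vertices of $\CA(\Sigma,P)$, and equalities and distance bounds are understood to hold for almost all $t$ with respect to the ultrafilter. Elements of $\CS$ are viewed as constant sequences.

For $\gamma\in\CC$, we define the \emph{sign} $\eps_\gamma(w)$ of $w$ on $\gamma$ to be $0$ if $w_t$ does not cross $\gamma$ for almost all $t$. Otherwise, it is $1$ if the ultralimit of $d_\gamma(w_t,\gamma^\dagger)$ is infinite, and $-1$ if it is finite. In particular, a constant sequence that crosses $\gamma$ has sign $-1$ on $\gamma$. We write $\tau_\gamma w$ for the sequence $(T_\gamma^{t}w_t)$.

\begin{lemma}\label{lem:signs}
Let $\gamma,\gamma'\in\CC$, and let $w,w'$ be arcs.
\begin{enumerate}
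\item[(S1)] If $\eps_\gamma(w)=1$ and $d(w,w')\le1$, then $\eps_\gamma(w')\ge0$.
\item[(S2)] If $\gamma$ and $\gamma'$ cross, then $\eps_\gamma(w)+\eps_{\gamma'}(w)\le0$.
\item[(S3)] If $\eps_\gamma(w)=-1$, then $\eps_\gamma(\tau_\gamma w)=1$. If $\eps_\gamma(w)=0$, then $\tau_\gamma w=w$.
\item[(S4)] If $\gamma$ and $\gamma'$ are adjacent in $\Gamma$, then $\eps_\gamma(\tau_{\gamma'}w)=\eps_\gamma(w)$.
\item[(S5)] The set of curves of $\CC$ on which $w$ has sign $0$ is contained in a gate.
\item[(S6)] Suppose that all elements of $X\subset\CC$ cross $\gamma$, and that no gate contains $X\cup\{\gamma\}$. If $\eps_\gamma(w)\ge0$, then $w$ has sign $-1$ on some element of $X$.
\end{enumerate}
\end{lemma}

\begin{proof}
Properties (S1), (S3) and (S4) follow from Fact \ref{fact:annular}; for (S4), note that $T_{\gamma'}$ fixes both $\gamma$ and $\gamma^\dagger$. For (S2), suppose that $\eps_\gamma(w)=1$. Then the ultralimit of $d_\gamma(w_t,\gamma')$ is infinite, so $\eps_{\gamma'}(w)=-1$ by Lemma \ref{lem:behrstock}. Property (S5) is Lemma \ref{lem:realize}(3). Finally, (S6) follows from (S2) if $\eps_\gamma(w)=1$, and from (S2) and (S5) if $\eps_\gamma(w)=0$.
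\end{proof}

\subsection{The triangle}
We denote each $\tau_\gamma$ by the corresponding capital letter, so that $F_{ab}=\tau_{f_{ab}}$ and so on. Twists about curves that are adjacent in $\Gamma$ commute. In particular,
\[
G_a=F_{ab}H_{ab}F_{ac}H_{ac}
\]
is unchanged when $b$ and $c$ are exchanged. Let $r_a$ be one of $r_{ab}$ and $r_{ac}$, and define
\begin{align*}
x^1_{ab}&=F_{ab}F_{ba}M_{ab}\,s_{ab}, & x^2_{ab}&=F_{ab}H_{ab}L_{ab}\,r_{ab},\\
x^3_{ab}&=G_aK_a\,s_{ab}, & x_a&=G_aK_aN_a\,r_a.
\end{align*}
The corners of our triangle are $x_1,x_2,x_3$, and the side from $x_a$ to $x_b$ is
\begin{equation}\label{eq:side}
x_a,\ x^3_{ab},\ x^2_{ab},\ x^1_{ab},\ x^1_{ba},\ x^2_{ba},\ x^3_{ba},\ x_b.
\end{equation}
Consecutive terms are at distance at most $1$, since they are the images of two elements of $\CS$ under one mapping class. Indeed, a twist fixes the arcs adjacent in $\Gamma$ to its curve, and therefore:
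\begin{itemize}
\item $G_aK_aN_a$ sends $(r_a,s_{ab})$ to $(x_a,x^3_{ab})$;
\item $G_aK_aL_{ab}=F_{ab}H_{ab}L_{ab}F_{ac}H_{ac}K_a$ sends $(s_{ab},r_{ab})$ to $(x^3_{ab},x^2_{ab})$;
\item $F_{ab}H_{ab}L_{ab}F_{ba}M_{ab}=F_{ab}F_{ba}M_{ab}H_{ab}L_{ab}$ sends $(r_{ab},s_{ab})$ to $(x^2_{ab},x^1_{ab})$;
\item $F_{ab}F_{ba}M_{ab}M_{ba}=F_{ba}F_{ab}M_{ba}M_{ab}$ sends $(s_{ab},s_{ba})$ to $(x^1_{ab},x^1_{ba})$.
\end{itemize}

To locate the arcs near the triangle we use the sets
\[
U_{ab}=\{y:\eps_{f_{ab}}(y)\ge0\},\qquad V_{ab}=\{y:\eps_{h_{ab}}(F_{ab}^{-1}y)\ge0\}.
\]

\begin{lemma}\label{lem:near}
Let $y$ be an arc.
\begin{enumerate}
\item If $d(y,x^1_{ab})\le2$, then $y\in U_{ab}\cup U_{ba}$.
\item If $d(y,x^2_{ab})\le2$, then $y\in U_{ab}$.
\item If $d(y,x_a)\le3$, then $y\in V_{ab}\cup V_{ac}$.
\end{enumerate}
\end{lemma}

\begin{proof}
We will apply (S6) to the first four sets in Lemma \ref{lem:gates}. In each of them, the first curve crosses the others.

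(1) Let $w$ be within distance $1$ of both $y$ and $x^1_{ab}$, and put $w_0=(F_{ab}F_{ba})^{-1}w$. Since $s_{ab}$ crosses $m_{ab}$, the arc $M_{ab}s_{ab}$ has sign $1$ on $m_{ab}$, by (S3). Hence $\eps_{m_{ab}}(w_0)\ge0$, by (S1). By (S6), $w_0$ has sign $-1$ on $f_{ab}$ or on $f_{ba}$. By (S4) and (S3), $w$ has sign $1$ on that curve, and we conclude by (S1).

(2) Let $w$ be within distance $1$ of both $y$ and $x^2_{ab}$, and put $w_0=(F_{ab}H_{ab})^{-1}w$. As above, $\eps_{l_{ab}}(w_0)\ge0$. So $\eps_{f_{ab}}(w_0)=-1$ by (S6), and $\eps_{h_{ab}}(w_0)\le0$ by (S2). By (S3), the arc $H_{ab}w_0$ either equals $w_0$ or has sign $1$ on $h_{ab}$. In both cases it has sign $-1$ on $f_{ab}$, using (S2) in the second case. Thus $\eps_{f_{ab}}(w)=1$ by (S3), and $y\in U_{ab}$ by (S1).

(3) Choose $w$ and $w'$ so that consecutive terms of $x_a,w,w',y$ are at distance at most $1$. As above, $(G_aK_a)^{-1}w$ has non-negative sign on $n_a$, and hence sign $-1$ on $k_a$. So $G_a^{-1}w$ has sign $1$ on $k_a$, and $w_0=G_a^{-1}w'$ has non-negative sign on $k_a$. By (S6), $w_0$ has sign $-1$ on $h_{ab}$ or on $h_{ac}$; by symmetry, assume the former. By (S4) and (S3), the arc $F_{ab}^{-1}w'=H_{ab}F_{ac}H_{ac}w_0$ has sign $1$ on $h_{ab}$. Thus $y\in V_{ab}$, by (S1).
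\end{proof}

\begin{lemma}\label{lem:apart}
The following hold.
\begin{enumerate}
\item $V_{ab}\subset U_{ab}$.
\item $V_{ab}$ is disjoint from $V_{ba}$, from $U_{bc}$ and from $U_{cb}$.
\item No arc lies in all three of $U_{12}\cup U_{21}$, $U_{23}\cup U_{32}$ and $U_{31}\cup U_{13}$.
\end{enumerate}
\end{lemma}

\begin{proof}
If $y\in V_{ab}$, then $\eps_{f_{ab}}(F_{ab}^{-1}y)\le0$ by (S2), and (1) follows from (S3).

For the other two parts, recall from (S2) that an arc with non-negative sign on two crossing curves has sign $0$ on both. In each case we find a set of curves on which some arc has sign $0$, and which lies in no gate by Lemma \ref{lem:gates}. This contradicts (S5).

Suppose that $y\in V_{ab}\cap V_{ba}$. By (S4), the arc $(F_{ab}F_{ba})^{-1}y$ has non-negative sign on the crossing curves $h_{ab}$ and $h_{ba}$, so it has sign $0$ on both.

Suppose that $y\in V_{ab}\cap U_{bc}$. By (1), and since $f_{ab}$ crosses $f_{bc}$, the arc $y$ has sign $0$ on these two curves. In particular $F_{ab}^{-1}y=y$, so $\eps_{h_{ab}}(y)\ge0$. Since $h_{ab}$ crosses $f_{bc}$, the arc $y$ has sign $0$ on both. The same argument applies to $U_{cb}$.

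Finally, an arc as in (3) has non-negative sign on three of the curves $f_{ab}$, one for each side. Now $f_{ab}$ crosses $f_{bc}$, $f_{cb}$ and $f_{ca}$, so each of the three curves crosses at least one of the other two. Hence all three signs are $0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:lower}]
Put $B_a=V_{ab}\cup V_{ac}$. By Lemma \ref{lem:apart}(1) and (2), the set $B_a$ is disjoint from $V_{bc}$, the set $B_b$ is disjoint from $V_{ac}$, and $V_{ab}\cap V_{ba}=\emptyset$. So $B_a\cap B_b=\emptyset$. As $B_a$ contains every arc within distance $3$ of $x_a$, we obtain $d(x_a,x_b)\ge7$. Thus the three paths \eqref{eq:side} are geodesics for almost all $t$.

Suppose that, for almost all $t$, some vertex $y_t$ is within distance $2$ of all three sides. Then the arc $y=(y_t)$ is within distance $2$ of one of the eight terms of each side. Assume first that $y\in B_a$ for some $a$. Then $y\notin B_b\cup B_c$, so $y$ is not within distance $2$ of $x_b$, $x^3_{bc}$, $x^3_{cb}$ or $x_c$. It is therefore within distance $2$ of one of the four middle terms of the side from $x_b$ to $x_c$. By Lemma \ref{lem:near} we get $y\in U_{bc}\cup U_{cb}$, contradicting Lemma \ref{lem:apart}(2).

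So $y$ lies in none of the sets $B_a$. Then it is within distance $2$ of one of the four middle terms of every side, and Lemma \ref{lem:near} gives a contradiction with Lemma \ref{lem:apart}(3).

We conclude that, for almost all $t$, and in particular for some $t$, the paths \eqref{eq:side} form a geodesic triangle with no vertex within distance $2$ of all three sides. By Lemma \ref{lem:vertex}, it has no $\delta$-center with $\delta<5/2$.
\end{proof}

\end{document}
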